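\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\sK{\mathcal K}
\def\kk{\mathbf k}
\newcommand{\zp}{\mathcal Z_P}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[A short proof of cohomological rigidity]{A short proof of cohomological rigidity for manifolds defined by right-angled 3-dimensional polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 57S12; secondary: 13F55, 52B10, 57K32}

\begin{abstract}
Buchstaber, Erokhovets, Masuda, Panov and Park proved that a quasitoric manifold or a small cover over a right-angled hyperbolic $3$-polytope is determined by its cohomology ring. The ring determines the diffeomorphism type, and also the polytope and the characteristic matrix. Their proof goes through the cohomology of moment-angle manifolds and delicate results on belts of facets.

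We give a short elementary proof of both theorems in full. The quadratic relations in the cohomology ring are lifted to the face ring of the second polytope by solving one system of linear equations. A count of triangles then shows that the lift permutes the generators up to sign. The absence of $4$-belts is used only through the fact that the common neighbours of two disjoint facets are pairwise adjacent. The same argument works over $\Z$ and over~$\Z_2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
How much of a manifold with a torus action can be recovered from its cohomology ring? Equivariant cohomology retains a great deal. For a toric manifold it is the face ring of a simplicial sphere. This ring determines the sphere~\cite{br-gu96}, and its structure of an algebra over the cohomology of the classifying space determines the characteristic data~\cite{masu08}. Ordinary cohomology is the quotient of the face ring by a few linear forms, and information is lost on passing to the quotient. The \emph{cohomological rigidity problem}~\cite{ma-su08} asks whether the quotient still determines the manifold up to homeomorphism or diffeomorphism. Fu, Gong, Ivanov and Li~\cite{f-g-i-l} have recently constructed counterexamples in every complex dimension~$\ge4$.

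One of the main positive results concerns the \emph{Pogorelov class}~$\mathcal P$ of simple flag $3$-polytopes without $4$-belts. These are the combinatorial types of compact right-angled polytopes in Lobachevsky $3$-space~\cite{pogo67,andr70}, and fullerenes are among them. Buchstaber, Erokhovets, Masuda, Panov and Park~\cite{bempp} proved that a $6$-dimensional quasitoric manifold over $P\in\mathcal P$ is distinguished from all other quasitoric manifolds by its integral cohomology ring. They also proved the analogue for small covers and $\Z_2$-cohomology; the small covers in question are the hyperbolic $3$-manifolds of L\"obell type of Vesnin~\cite{vesn87}. In both cases the ring determines the characteristic pair. The purpose of this paper is to give a short proof of these two results, which are Theorems~\ref{qtrig} and~\ref{scrig} below.

The proof in~\cite{bempp} has several stages. Following Choi, Panov and Suh~\cite{c-p-s10}, a cohomology isomorphism is first converted into an isomorphism of Tor-algebras, that is, of the cohomology rings of moment-angle manifolds. A decomposability lemma of Fan and Wang~\cite{fa-wa} and an analysis of products show that the second polytope also lies in~$\mathcal P$. The canonical $3$-dimensional classes of the moment-angle manifold are then recognised by the annihilator lemma of Fan, Ma and Wang~\cite{f-m-w}, and a calculation in the Koszul complex leads back to the original manifolds. Underlying all this are two theorems on the existence of belts through prescribed facets, both proved by long case analyses. Fan, Ma and Wang~\cite{f-m-w24} later extended the quasitoric theorem to all dimensions, taking the existence of suitable belts as a hypothesis. Erokhovets~\cite{erok22} obtained rigidity results for manifolds associated with ideal right-angled polytopes. These works also pass through the Tor-algebra, as do all earlier proofs known to us.

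Our proof uses no Tor-algebras and constructs no belts. Let $v_1,\ldots,v_m$ be the cohomology classes corresponding to the facets of $P\in\mathcal P$, so that $v_iv_j=0$ for disjoint facets. Given an isomorphism with the cohomology of a manifold over another polytope~$P'$, we lift the $v_i$ to linear forms $x_i$ in the face ring of~$P'$. The products $x_ix_j$ need not vanish, but associativity imposes linear equations on the errors. These equations have only the obvious solutions (Lemma~\ref{key}), so the lifts can be corrected to give $x_ix_j=0$ (Lemma~\ref{lift}). Zero products of linear forms in a face ring are easy to understand, and counting triangles shows that each $x_i$ is a generator up to sign (Theorem~\ref{algrig}). The only results quoted in this argument are the Davis--Januszkiewicz description of cohomology and Poincar\'e duality. Nothing has to be proved about~$P'$ in advance. We do not reprove the rigidity of moment-angle manifolds established in~\cite{f-m-w}, which is a separate theorem.

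The idea of lifting equations order by order, under the control of their linear syzygies, is borrowed from graded deformation theory. It is used there to recover a projective variety from a linear section; see Wahl~\cite{wahl97} and Ciliberto, Dedieu and Sernesi~\cite{c-d-s20}. First-order deformations of face rings were computed by Altmann and Christophersen~\cite{al-ch10}, and Lemma~\ref{key} is a computation of the same kind for the quotient by linear forms. The proof of Theorem~\ref{algrig} is in the spirit of the uniqueness theorems of Bruns--Gubeladze~\cite{br-gu96} and Masuda~\cite{masu08}. We use these works as motivation only.

\section{Preliminaries}
This section fixes the notation and records the standard facts we need. General references are~\cite{da-ja91} and~\cite{bu-pa15}. Throughout, $\kk$ is either $\Z$ or~$\Z_2$, and ring isomorphisms preserve the grading.

\subsection{Simple polytopes and dual complexes}
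Let $P$ be a simple $3$-polytope with facets $F_1,\ldots,F_m$. Its \emph{dual complex} $\sK$ has vertex set $[m]=\{1,\ldots,m\}$, and its simplices are the empty set and the sets $\sigma$ with $\bigcap_{i\in\sigma}F_i\ne\varnothing$. It is a triangulated $2$-sphere with $2m-4$ triangles. Every edge lies in exactly two triangles, and every vertex in at least three. Two simple polytopes are combinatorially equivalent precisely when their dual complexes are isomorphic.

A \emph{missing edge} is a pair of distinct non-adjacent vertices of~$\sK$. The complex is \emph{flag} if every set of vertices containing no missing edge is a simplex. The $4$-belts of $P$ correspond to the chordless $4$-cycles of~$\sK$. Thus $P$ belongs to the \emph{Pogorelov class}~$\mathcal P$ when $\sK$ is flag and has no chordless $4$-cycles.

\subsection{Quasitoric manifolds and small covers}
A \emph{characteristic matrix} for $P$ over $\kk$ is a $(3\times m)$-matrix $\varLambda=(\lambda_{ri})$ over $\kk$ in which the three columns indexed by any triangle of $\sK$ form a basis of~$\kk^3$. We call $(P,\varLambda)$ a \emph{characteristic pair}.

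\begin{definition}
Characteristic pairs $(P,\varLambda)$ and $(P',\varLambda')$ are \emph{equivalent} if the facets of $P'$ can be renumbered so that $\sK'=\sK$ and $\varLambda'=A\varLambda B$. Here $A\in\mathrm{GL}(3,\kk)$, and $B$ is diagonal with diagonal entries~$\pm1$.
\end{definition}

For $\kk=\Z$ the pair defines the \emph{quasitoric manifold} $M(P,\varLambda)=P\times T^3/\!\sim$. The relation $\sim$ collapses, over each point $x\in P$, the subgroup determined by the columns $i$ with $x\in F_i$. For $\kk=\Z_2$ the same construction gives the \emph{small cover} $N(P,\varLambda)=P\times\Z_2^3/\!\sim$. Both are closed connected manifolds, and the first is simply connected. The standard smooth structure on $M(P,\varLambda)$ comes from writing it as the quotient of the moment-angle manifold $\zp\subset\C^m$ by the kernel of $\varLambda\colon T^m\to T^3$, see~\cite{b-p-r07}. This is the only role of $\zp$ in the paper.

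\begin{proposition}\label{eqdiff}
Equivalent characteristic pairs define diffeomorphic manifolds.
\end{proposition}
\begin{proof}
Let $\kk=\Z$. Simple polytopes with the same dual complex have $T^m$-equivariantly diffeomorphic moment-angle manifolds~\cite[Theorem~4.1]{bo-me06}. Replacing $\varLambda$ by $A\varLambda$ does not change its kernel. Changing the sign of the $i$th column amounts to conjugating the $i$th coordinate of~$\C^m$, which preserves~$\zp$.

Let $\kk=\Z_2$. The product of a face-preserving homeomorphism $P\to P'$ with $A\colon\Z_2^3\to\Z_2^3$ descends to a homeomorphism of small covers. Homeomorphic smooth $3$-manifolds are diffeomorphic~\cite{munk60}.
\end{proof}

If $P\in\mathcal P$, then a right-angled realisation of $P$ makes $N(P,\varLambda)$ a closed hyperbolic manifold~\cite{pogo67,andr70,vesn87}. In particular, $N(P,\varLambda)$ is aspherical.

\subsection{Face rings and cohomology}
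The \emph{face ring} $\kk[\sK]$ is the quotient of $\kk[z_1,\ldots,z_m]$ by the monomials $\prod_{i\in\sigma}z_i$ with $\sigma\notin\sK$. We grade it by $\deg z_i=1$. For a characteristic pair $(P,\varLambda)$, put
\[
  t_r=\lambda_{r1}z_1+\cdots+\lambda_{rm}z_m,\qquad J=(t_1,t_2,t_3),\qquad H=\kk[\sK]/J.
\]
Let $H_d$ be the component of $H$ of degree~$d$, and let $v_i\in H_1$ be the class of~$z_i$. The corresponding objects for a second pair $(P',\varLambda')$ will carry primes.

\begin{theorem}[{\cite[Theorems~4.8, 4.12 and~4.14]{da-ja91}}]\label{dj}
The forms $t_1,t_2,t_3$ are algebraically independent, and $\kk[\sK]$ is a free graded module over $\kk[t_1,t_2,t_3]$. For $\kk=\Z$ the ring $H$, with its degrees doubled, is $H^*(M(P,\varLambda);\Z)$. For $\kk=\Z_2$ it is $H^*(N(P,\varLambda);\Z_2)$. In both cases $v_i$ is dual to the submanifold lying over~$F_i$.
\end{theorem}

We use the theorem in the following form.

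\begin{corollary}\label{basic}
For any characteristic pair the following hold.
\begin{itemize}
\item[(a)] For each $d\ge0$, the quotient $J^d/J^{d+1}$ is a free $H$-module, with basis the monomials of degree $d$ in $t_1,t_2,t_3$.
\item[(b)] If $\sigma=\{i,j,k\}$ is a triangle of~$\sK$, then the classes $v_l$ with $l\notin\sigma$ form a basis of~$H_1$, and $v_iv_jv_k$ generates $H_3\cong\kk$.
\item[(c)] Let $y\in H_d$ with $d\le2$, and let $\sigma$ be a simplex of~$\sK$, possibly empty. If $yv_l=0$ for all $l\notin\sigma$, then $y=0$.
\end{itemize}
\end{corollary}
\begin{proof}
(a) Take a homogeneous basis of $\kk[\sK]$ over $\kk[t_1,t_2,t_3]$. It projects to a $\kk$-basis of~$H$, and its products with the monomials of degree $d$ give a $\kk$-basis of $J^d/J^{d+1}$.

(b) The columns of $\varLambda$ indexed by $\sigma$ form an invertible matrix, so the relations $t_1=t_2=t_3=0$ can be solved for $z_i,z_j,z_k$. The submanifolds over $F_i$, $F_j$, $F_k$ meet transversally in one point.

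(c) By (b), the classes $v_l$ with $l\notin\sigma$ generate the ring~$H$. Hence $yH_{3-d}=0$. Since $H$ is free over~$\kk$, Poincar\'e duality gives $y=0$.
\end{proof}

\section{The Pogorelov class: stars and linear syzygies}
In this section $(P,\varLambda)$ is a characteristic pair with $P\in\mathcal P$. For a vertex $i$ of~$\sK$, let $S_i$ consist of $i$ and its neighbours, and let $U_i=[m]\setminus S_i$. So $j\in U_i$ means that $\{i,j\}$ is a missing edge, and in that case $v_iv_j=0$.

All the combinatorics we need is in the next lemma.

\begin{lemma}\label{stars}
Let $i$ be a vertex of~$\sK$.
\begin{itemize}
\item[(a)] If $j\in U_i$ and $C=S_i\cap S_j$, then $C\cup\{i\}$ and $C\cup\{j\}$ are simplices.
\item[(b)] If $\{i,j,a\}$ and $\{i,j,b\}$ are the two triangles on an edge $\{i,j\}$, then $S_i\cap S_j=\{i,j,a,b\}$.
\item[(c)] The graph induced on $U_i$ is nonempty and connected. For each $j\in U_i$, the neighbours of $j$ that belong to $U_i$ form a nonempty path in the link of~$j$.
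\end{itemize}
\end{lemma}
\begin{proof}
(a) Two non-adjacent vertices $a,b\in C$ would give a chordless $4$-cycle $i,a,j,b$. So the vertices of $C$ are pairwise adjacent, and flagness applies.

(b) By flagness, every common neighbour of $i$ and $j$ spans a triangle with them.

(c) By flagness, the star of $i$ is the full subcomplex on~$S_i$. It is a closed disc, so its complement in the sphere is nonempty and connected. This complement deformation retracts onto the full subcomplex on~$U_i$, which proves the first claim. The neighbours of $j$ in $U_i$ are obtained by deleting $C=S_i\cap S_j$ from the link of~$j$. The link is a cycle, and by (a) the set $C$ is empty, a vertex or an edge of this cycle.
\end{proof}

The following lemma is the heart of the proof.

\begin{lemma}\label{key}
Suppose that an element $f_{ij}=f_{ji}\in H_1$ is given for each missing edge $\{i,j\}$, and that
\begin{equation}\label{syz}
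  v_kf_{ij}=v_jf_{ik}\qquad\text{for all $i$ and all $j,k\in U_i$}.
\end{equation}
Then there are $c_1,\ldots,c_m\in\kk$ such that $f_{ij}=c_iv_j+c_jv_i$ for all missing edges.
\end{lemma}
\begin{proof}
Fix $i$. For distinct $j,k\in U_i$, denote the element~\eqref{syz} of $H_2$ by~$y_{jk}$. It is a multiple of both $v_j$ and~$v_k$, so
\[
  y_{jk}v_l=0\qquad\text{for }l\notin S_j\cap S_k.
\]
If $j$ and $k$ are not adjacent, then $S_j\cap S_k$ is a simplex by Lemma~\ref{stars}~(a), and $y_{jk}=0$ by Corollary~\ref{basic}~(c). If they are adjacent, then $S_j\cap S_k=\{j,k,a,b\}$ as in Lemma~\ref{stars}~(b). Since $v_jv_kv_a$ generates~$H_3$, we have $y_{jk}v_a=c_{jk}v_jv_kv_a$ for some $c_{jk}\in\kk$. The difference $y_{jk}-c_{jk}v_jv_k$ is annihilated by every $v_l$ with $l$ outside the triangle $\{j,k,b\}$, so it is zero. Thus each edge $\{j,k\}\subset U_i$ carries a scalar $c_{jk}=c_{kj}$, uniquely determined by $y_{jk}=c_{jk}v_jv_k$.

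For a triangle $\{j,k,l\}\subset U_i$ we have
\[
  c_{jk}v_jv_kv_l=v_kv_lf_{ij}=c_{jl}v_jv_kv_l,
\]
so $c_{jk}=c_{jl}$. By the second claim of Lemma~\ref{stars}~(c), all edges in $U_i$ at a given vertex carry the same scalar. By the first claim, all edges in $U_i$ carry the same scalar. Call it~$c_i$. Combining the adjacent and non-adjacent cases, we obtain
\begin{equation}\label{ci}
  v_k(f_{ij}-c_iv_j)=0\qquad\text{for all distinct }j,k\in U_i.
\end{equation}

Now take a missing edge $\{i,j\}$, and put $C=S_i\cap S_j$ and $g=f_{ij}-c_iv_j-c_jv_i$. If $k\in U_i\setminus\{j\}$, then $gv_k=0$ by~\eqref{ci} and the relation $v_iv_k=0$. By symmetry the same holds for $k\in U_j\setminus\{i\}$. Hence
\[
  gv_k=0\qquad\text{for }k\notin C\cup\{i,j\}.
\]
Since $v_iv_j=0$, the element $gv_j$ is annihilated by every $v_k$ with $k$ outside the simplex $C\cup\{j\}$. So $gv_j=0$ by Corollary~\ref{basic}~(c). But then $g$ is annihilated by every $v_k$ with $k$ outside the simplex $C\cup\{i\}$, and therefore $g=0$.
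\end{proof}

\begin{example}
The lemma fails for the cube, which is flag but has $4$-belts. Each $U_i$ is a single vertex, so~\eqref{syz} imposes no condition. There are three missing edges and $H_1$ has rank~$3$. The solutions therefore form a module of rank~$9$, while there are only six scalars~$c_i$.
\end{example}

\section{Main results}
We first prove an algebraic statement covering both families of manifolds. Let $(P,\varLambda)$ and $(P',\varLambda')$ be characteristic pairs over~$\kk$, where $P\in\mathcal P$ and $P'$ is an arbitrary simple $3$-polytope. Let $\varphi\colon H\to H'$ be a ring isomorphism.

\begin{lemma}\label{lift}
There are linear forms $x_1,\ldots,x_m\in\kk[\sK']$ such that $x_i$ projects to $\varphi(v_i)\in H'$, and $x_ix_j=0$ for every missing edge $\{i,j\}$ of~$\sK$.
\end{lemma}
\begin{proof}
Identify $H$ with $H'=\kk[\sK']/J'$ by means of~$\varphi$, and start with any linear forms $x_i$ projecting to~$v_i$. For a missing edge $\{i,j\}$ we have $x_ix_j\in J'$. By Corollary~\ref{basic}~(a), there are unique $f^r_{ij}\in H_1$ such that
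\[
  x_ix_j=f^1_{ij}t'_1+f^2_{ij}t'_2+f^3_{ij}t'_3\qquad\text{in }J'/(J')^2.
\]
For $j,k\in U_i$, compare the coefficients of $t'_r$ in the identity
\begin{equation}\label{assoc}
  x_k(x_ix_j)=x_j(x_ix_k).
\end{equation}
This gives $v_kf^r_{ij}=v_jf^r_{ik}$. By Lemma~\ref{key}, there are scalars $c^r_i$ with $f^r_{ij}=c^r_iv_j+c^r_jv_i$. Replace each $x_i$ by $x_i-\sum_rc^r_it'_r$. The class of $x_ix_j$ in $J'/(J')^2$ then decreases by $\sum_r(c^r_iv_j+c^r_jv_i)t'_r$, so it becomes zero.

Now $x_ix_j$ is an element of degree two in $(J')^2$, that is,
\[
  x_ix_j=\sum_{r\le s}q^{rs}_{ij}\,t'_rt'_s\qquad\text{with }q^{rs}_{ij}\in\kk.
\]
By Lemma~\ref{stars}~(c) we can choose $k\in U_i\setminus\{j\}$. Reading~\eqref{assoc} in $(J')^2/(J')^3$, we get $q^{rs}_{ij}v_k=q^{rs}_{ik}v_j$. A triangle containing $i$ contains neither $j$ nor~$k$, so $v_j$ and $v_k$ are linearly independent by Corollary~\ref{basic}~(b). Hence all $q^{rs}_{ij}$ vanish.
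\end{proof}

\begin{theorem}\label{algrig}
There is an isomorphism of simplicial complexes $\pi\colon\sK\to\sK'$ such that $\varphi(v_i)=\pm v'_{\pi(i)}$ for all~$i$. The pairs $(P,\varLambda)$ and $(P',\varLambda')$ are equivalent.
\end{theorem}
\begin{proof}
The rank of $H_1$ is $m-3$. So $\sK'$ also has $m$ vertices, and both complexes have $2m-4$ triangles. Write the forms of Lemma~\ref{lift} as $x_i=\sum_pa_{ip}z'_p$. For a simplex $\tau$ of~$\sK'$, put
\[
  T(\tau)=\{i\in[m]\colon a_{ip}\ne0\text{ for some }p\in\tau\}.
\]
Setting $z'_p=0$ for $p\notin\tau$ defines a homomorphism from $\kk[\sK']$ to the polynomial ring $\kk[z'_p\colon p\in\tau]$, and $T(\tau)$ is the set of those $i$ for which $x_i$ has nonzero image. The polynomial ring has no zero divisors, so $T(\tau)$ contains no missing edge of~$\sK$. By flagness, $T(\tau)$ is a simplex of~$\sK$.

Let $\sigma=\{i,j,k\}$ be a triangle of~$\sK$. The product $x_ix_jx_k$ projects to $\varphi(v_iv_jv_k)\ne0$. Hence some term $a_{ip}a_{jq}a_{kr}z'_pz'_qz'_r$ of its expansion is nonzero in~$\kk[\sK']$. The vertices $p,q,r$ then lie in a triangle $\tau$ of~$\sK'$, and $\sigma\subset T(\tau)$. As $\sigma$ is a maximal simplex, $\sigma=T(\tau)$. So every triangle of $\sK$ is the image of a triangle of~$\sK'$. The numbers of triangles agree, so $T$ is a bijection between the two sets of triangles.

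A vertex $p$ of $\sK'$ lies in at least three triangles. Therefore $T(\{p\})$ is contained in three different triangles of~$\sK$, and so has at most one element. In other words, each column of the square matrix $(a_{ip})$ has at most one nonzero entry. No row is zero, because $v_i\ne0$. It follows that $x_i=a_iz'_{\pi(i)}$ for a bijection $\pi$ and nonzero scalars~$a_i$. Then $T(\tau)=\pi^{-1}(\tau)$, so $\pi$ is an isomorphism of complexes. For a triangle $\{i,j,k\}$, the element $\varphi(v_iv_jv_k)$ generates $H'_3$ and is divisible by~$a_i$. Hence $a_i=\pm1$.

Finally, as in~\cite{bempp}, we recover the matrices from the linear relations. Renumber the facets of $P'$ so that $\pi$ is the identity, and let $B=\mathrm{diag}(a_1,\ldots,a_m)$. The rows of $\varLambda$ form a basis of the module of linear relations among $v_1,\ldots,v_m$. Applying~$\varphi$, we see that the rows of $\varLambda B$ form a basis of the module of linear relations among $v'_1,\ldots,v'_m$. The rows of $\varLambda'$ form another such basis. Thus $\varLambda'=A\varLambda B$ for some $A\in\mathrm{GL}(3,\kk)$.
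\end{proof}

The two main theorems of~\cite{bempp} follow. We begin with dimension~$6$.

\begin{theorem}\label{qtrig}
Let $P\in\mathcal P$, and let $P'$ be any simple $3$-polytope. For quasitoric manifolds $M=M(P,\varLambda)$ and $M'=M(P',\varLambda')$, each of the following statements implies the others:
\begin{itemize}
\item[(a)] the rings $H^*(M;\Z)$ and $H^*(M';\Z)$ are isomorphic;
\item[(b)] $M$ and $M'$ are diffeomorphic;
\item[(c)] the pairs $(P,\varLambda)$ and $(P',\varLambda')$ are equivalent.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems~\ref{dj} and~\ref{algrig} with $\kk=\Z$ give (a)$\Rightarrow$(c). Proposition~\ref{eqdiff} gives (c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is clear.
\end{proof}

The case of dimension~$3$ does not require lifting the characteristic matrices to~$\Z$.

\begin{theorem}\label{scrig}
Let $P\in\mathcal P$, and let $P'$ be any simple $3$-polytope. For small covers $N=N(P,\varLambda)$ and $N'=N(P',\varLambda')$, each of the following statements implies the others:
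\begin{itemize}
\item[(a)] the rings $H^*(N;\Z_2)$ and $H^*(N';\Z_2)$ are isomorphic;
\item[(b)] the groups $\pi_1(N)$ and $\pi_1(N')$ are isomorphic;
\item[(c)] $N$ and $N'$ are diffeomorphic;
\item[(d)] the pairs $(P,\varLambda)$ and $(P',\varLambda')$ are equivalent over~$\Z_2$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorems~\ref{dj} and~\ref{algrig} with $\kk=\Z_2$ give (a)$\Rightarrow$(d). Proposition~\ref{eqdiff} gives (d)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is clear.

Assume (b). Since $N$ is aspherical, there is a map $h\colon N'\to N$ inducing an isomorphism of fundamental groups. The homomorphism $h^*\colon H^*(N;\Z_2)\to H^*(N';\Z_2)$ is bijective in degree one. It is therefore surjective, because $H^*(N';\Z_2)$ is generated in degree one. By Poincar\'e duality, both manifolds have $\Z_2$-Betti numbers $1,b,b,1$ with the same~$b$. So $h^*$ is an isomorphism, which proves~(a).
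\end{proof}

\begin{remark}
Under the conditions of Theorem~\ref{scrig}, the polytope $P'$ lies in~$\mathcal P$. Both manifolds are then hyperbolic, and they are isometric by Mostow rigidity.
\end{remark}

\section{Other smooth structures on 6-dimensional manifolds}
Theorem~\ref{qtrig} concerns the standard smooth structure on $M(P,\varLambda)$. As observed in~\cite{bempp}, the classification of $6$-manifolds extends it to all smooth structures. We recall the short deduction; it is not used in the previous sections.

\begin{theorem}[\cite{wall66,jupp73}]\label{walljupp}
Let $X$ and $X'$ be closed simply connected smooth $6$-manifolds with torsion-free integral cohomology and $H^3(X)=H^3(X')=0$. If some isomorphism of their integral cohomology rings preserves the classes $w_2$ and~$p_1$, then $X$ and $X'$ are diffeomorphic.
\end{theorem}

\begin{corollary}\label{allsmooth}
Let $X$ and $X'$ be smooth manifolds homeomorphic to $M(P,\varLambda)$ and $M(P',\varLambda')$, where $P\in\mathcal P$. If their integral cohomology rings are isomorphic, then they are diffeomorphic.
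\end{corollary}
\begin{proof}
By Theorem~\ref{qtrig}, $X$ and $X'$ are homeomorphic. A homeomorphism preserves $w_2$ and the rational Pontryagin classes~\cite{novi65}. The cohomology has no torsion, so it preserves $p_1$ as well, and Theorem~\ref{walljupp} applies.
\end{proof}

Every triangulated $2$-sphere is dual to a simple polytope by Steinitz's theorem. Hence toric manifolds and topological toric manifolds~\cite{i-f-m13} of real dimension~$6$ are homeomorphic to quasitoric manifolds. Corollary~\ref{allsmooth} therefore gives cohomological rigidity for the toric, quasitoric and topological toric manifolds over polytopes in~$\mathcal P$.

\end{document}
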